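# A short proof that moduli spaces of periodic monopoles are hyperkähler of dimension 4k − 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foscolo proved that, for generic boundary data, the moduli space of charge $k$ $SO(3)$ monopoles on $\mathbb R^2\times S^1$ with $n$ Dirac singularities is empty or a smooth hyperkähler manifold of dimension $4k-4$. We give a short proof for the same moduli space. The linear analysis reduces to one regularity lemma for the Dirac operator. The dimension is found by making the eigenvalues of the Higgs field positive, one at a time, until the index is zero.

## 1. The theorem

### The moduli space

Let $Y=\mathbb C\times\mathbb R/2\pi\mathbb Z$, with coordinates $z=x_1+ix_2=re^{i\theta}$ and $t=x_3$. Let $X=Y\setminus\{p_1,\dots,p_n\}$, where $p_i=(z_i,t_i)$. The *ends* of $X$ are a region $\{r>R\}$ and $n$ small punctured balls, on which $\rho$ denotes the distance to the puncture. We shrink the ends whenever convenient.

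A *pair* $c=(A,\Phi)$ on a Euclidean or Hermitian bundle consists of a metric connection and a skew-adjoint endomorphism. Put
$$\nabla^c=(\nabla^c_0,\dots,\nabla^c_3)=(-\Phi,\nabla^A_1,\nabla^A_2,\nabla^A_3),\qquad \Psi(c)=*F_A-d_A\Phi .$$
A *monopole* is a pair with $\Psi(c)=0$.

Fix an integer $k_\infty\ge0$ with $k_\infty+n=2k$, a centre $(\mu,\alpha)\in Y$, and $(v,b)\in\mathbb R\times\mathbb R/\mathbb Z$, with $v>0$ if $k_\infty=0$. Let $V\to X$ be an oriented Euclidean bundle of rank 3, identified with $\mathfrak{so}(V)$ by the cross product.

Fix a smooth pair $c_0$ on $V$ that equals the Cherkis–Kapustin model [CK1, CK2] on each end. This means that there $V=\mathbb R\hat\sigma\oplus L$ with $\hat\sigma$ a parallel unit section, the Higgs field is $\phi\hat\sigma$, and the Hermitian line bundle $L$ has curvature $i*d\phi$, where
$$\phi=-\frac1{2\rho}\ \text{ at a puncture},\qquad \phi=v+\frac{k_\infty}{2\pi}\Big(\log r-\operatorname{Re}\frac\mu z\Big)\ \text{ at infinity}.$$
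The parameters $b,\alpha$ fix the holonomy of $L$ at infinity and play no role below. Write $\nabla=\nabla^{c_0}$.

Fix $0<\delta<\frac12$ and smooth positive functions $w,h$ with
$$(w,h)=(\rho,\rho^{1/2-\delta})\ \text{ at a puncture},\qquad (w,h)=(r,r^{1+\delta})\ \text{ at infinity}.$$
Let $\|\cdot\|$ be the $L^2$ norm. Define spaces of sections $E^1,E^2$ by finiteness of
$$\|\xi\|_{E^1}=\|h\nabla\xi\|+\|h\xi/w\|,\qquad \|f\|_{E^2}=\|hf\|.$$
Let $\mathcal C=c_0+E^1$, and let $\mathcal G$ be the set of sections $g$ of $SO(V)$ with $(\nabla g)g^{-1}\in E^1$. These are the spaces of [F, Definition 7.1]. The moduli space is
$$\mathcal M_{n,k}=\{c\in\mathcal C:\Psi(c)=0\}/\mathcal G .$$
A pair $c$ is *reducible* if $\nabla^c\sigma=0$ for some unit section $\sigma$ of $V$.

**Theorem.**

1. *The monopoles with trivial stabiliser in $\mathcal G$ form an open subset $\mathcal M^*\subset\mathcal M_{n,k}$. It is empty or a smooth manifold of dimension $4k-4$, and its $L^2$ metric is hyperkähler.*
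2. *A monopole with nontrivial stabiliser is reducible. If a reducible monopole exists, there are signs $\epsilon_i=\pm1$ with*
$$\sum\epsilon_i=k_\infty,\qquad \sum\epsilon_iz_i=k_\infty\mu. \tag{1}$$

For $k\ge1$, condition (1) confines $(z_1,\dots,z_n,\mu)$ to finitely many hyperplanes. So **for generic parameters, $\mathcal M_{n,k}$ is empty or a smooth hyperkähler manifold of dimension $4k-4$.** This is the main theorem of [F]. The conclusion holds whenever there are no reducible monopoles, as it does there. (The vacuum case $k=0$ is implicitly excluded in [F].)

### Previous work

Foscolo's proof [F] is the only one I know. It solves weighted Dirichlet problems on both kinds of end, patches parametrices, and then proves separate Fredholm estimates for the Dirac operator. To compute the index, it grafts in a Euclidean charge $k$ monopole and applies excision. It then uses Taubes's index theorem on $\mathbb R^3$ [T], and compares two further operators in a large-mass limit using uniformly bounded right inverses. Non-emptiness is treated in [F2].

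The related index theorems do not apply directly.

- Those of Callias, Anghel, Råde and Bunke [Ca, An, R, Bu] need a Higgs field that is invertible at infinity. So does Yoshino's extension to Dirac singularities [Y].
- Kottke [Ko] allows a kernel, but on asymptotically conic manifolds.
- Pauly [P] and Moore, Royston and Van den Bleeken [MRV] treat singular monopoles on closed manifolds and on $\mathbb R^3$ respectively.

In another direction, Mochizuki [Mo] classifies periodic monopoles by difference modules.

### What is new

The proof is new, and it makes three simplifications.

- **One regularity lemma.** If $\eta\in L^2$ and $D\eta\in E^2$, then $\eta\in E^1$ (Lemma 1). It therefore suffices to solve linear equations in $L^2$, by the Riesz theorem or the Fourier transform. No boundary value problem or parametrix is needed.
- **An elementary index computation.** We forget the $SO(3)$ structure and apply excision to one eigenline of the Higgs field at a time (§4). No Euclidean non-abelian monopole, large-mass limit, or index theorem of Taubes or Callias type is needed.
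- **One Sobolev lemma.** A pointwise product estimate treats both kinds of end at once and does not use the structure of the Lie bracket (Lemma 5).

No result of [F] is used. Besides textbook analysis, we quote the spectrum of the Dirac operator on $S^2$ and a lemma of Hitchin. Both are stated where they are needed.

Several techniques are borrowed. Lemma 1 uses separation of variables on cylinders, as in [LM], and Agmon's truncated weights [Ag]. Lemma 2 adapts the usual rotation proof of the relative index theorem (compare [Bu]). Comparison with a definite potential and with a cylinder comes from proofs of Callias's theorem [An, R, Bu]. Separate treatment of the kernel of the Higgs field appears in [Ko, F]. The quotient construction follows [DK, AH].

## 2. Notation and the Dirac operator

On the ends put $s=|\log w|$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,0]$ and 0 on $[1,\infty)$. For large $j$, let $\chi_j$ equal $\chi(s-j)$ on the ends and 1 elsewhere. Then $|d\chi_j|\le C/w$ and $|dh|\le Ch/w$. We will use three immediate facts.

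- $C_c^\infty$ is dense in $E^1$, by cutting off with $\chi_j$ and mollifying.
- $E^1\subset L^2$ is compact, by Rellich's theorem, since $h/w\to\infty$ on every end.
- $E^2\subset L^1$, since $1/h\in L^2$.

Let $e_0=1,e_1,e_2,e_3$ be the standard basis of the quaternions $\mathbb H$, acting by left multiplication. Identify 1-forms with imaginary quaternions, and a variation $(a,\psi)$ of a pair with $\xi=-\psi+a$. Then $\nabla_j^{c+\xi}=\nabla^c_j+\xi_j$. On $\mathbb H\otimes V$ put
$$\mathcal D_A=\sum_{j=1}^3e_j\nabla^A_j,\qquad D_c=\mathcal D_A+\Phi,\qquad D_c^*=\mathcal D_A-\Phi,\qquad \Delta_c=\nabla^{c*}\nabla^c .$$
These operators commute with right multiplication by $\mathbb H$. Expanding the products gives
$$D_cD_c^*=\Delta_c+\Psi(c),\qquad D_c^*D_c=\Delta_c+*F_A+d_A\Phi. \tag{2}$$
For a section $u$ of $V$ we have $D_c^*u=\nabla^cu$. Also
$$\operatorname{Re}D_c\xi=\nabla^{c*}\xi,\qquad \Psi(c+\xi)=\Psi(c)+\operatorname{Im}D_c\xi+Q(\xi), \tag{3}$$
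where $Q$ is a pointwise quadratic map.

Right multiplication by $e_1$ identifies $\mathbb H$ with $\mathbb C^2$, and $\mathbb H\otimes_{\mathbb R}V$ with $\mathbb C^2\otimes_{\mathbb C}V_{\mathbb C}$. More generally, a pair on any Hermitian bundle $W$ defines an operator $D$ on $\mathbb C^2\otimes W$ satisfying (2).

Let $H^\ell\to\mathbb R^3\setminus0$ be the pull-back of the line bundle on $S^2$ with curvature $\frac{i\ell}2\mathrm{vol}_{S^2}$. Put $\nu=\sum x_je_j/\rho$ and $\gamma=i\nu$, so that $\gamma$ is a self-adjoint involution. On $H^\ell$ with $\Phi=im/\rho$, polar coordinates give
$$D=\frac{\nu}{\rho}\big(\rho\partial_\rho+1+B-m\gamma\big). \tag{4}$$
Here $B$ is the twisted Dirac operator of the unit sphere. It is self-adjoint and anticommutes with $\gamma$. Its spectrum is classical (see [Do] or [Y, §2.2]):

> $\dim\ker B=|\ell|$, and the nonzero eigenvalues of $B$ are $\pm\sqrt{j(j+|\ell|)}$ for $j=1,2,\dots$

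We also need a sign. Squaring (4) with $m=0$ and comparing with (2) gives $B^2+B=\Delta_{S^2}+\frac\ell2\gamma$, where $\Delta_{S^2}\ge0$ is the connection Laplacian of $H^\ell$. Since $\gamma$ preserves $\ker B$, it follows that
$$\gamma=-\operatorname{sgn}\ell\quad\text{on }\ker B. \tag{5}$$

## 3. The regularity lemma

Consider a smooth pair on a Hermitian bundle over the complement of a finite set in $Y$. Call it *standard* if, on each end, it is an orthogonal sum of line bundles with connection and Higgs field $i\phi$, each of one of these types.

- **(P)** At a puncture: $H^\ell$ with $\phi=m/\rho$, where either $m=\pm\frac12$ or $m=\ell=0$.
- **(M)** At infinity: $\inf|\phi|>0$ and $|F_A|+|d\phi|\to0$. Here we put $\ell=\frac1{2\pi i}\int_{r=R}F_A$, orienting the torus by the normal $\partial_r$.
- **(Z)** At infinity: the trivial connection with $\phi=0$.

We call $\ell$ the *flux* of the summand. In §§3–4, $D,\nabla,E^1,E^2$ are those of the standard pair under discussion.

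The complexification of $c_0$ is standard. At each puncture its summands have
$$(\ell,m)=(0,0),\quad(1,-\tfrac12),\quad(-1,\tfrac12).$$
At infinity it has one summand of type (Z), one with $\phi>0$ and flux $k_\infty$, and one with $\phi<0$ and flux $-k_\infty$.

**Lemma 1.** *For a standard pair, if $\eta\in L^2$ and $D\eta\in E^2$, then $\eta\in E^1$.*

*Proof.* By interior elliptic regularity, $\eta\in H^1_{loc}$. After cutting off, we may assume that $\eta$ is supported as far out as we like in one end, and lies in one summand. In type (Z) we treat separately the $t$-independent part of $\eta$ and the part with mean zero on each $t$-circle. With $\kappa=|F_A|+|d\phi|$, formula (2) gives
$$\|\nabla\zeta\|^2\le\|D\zeta\|^2+C\int\kappa|\zeta|^2 \tag{6}$$
for compactly supported $\zeta\in H^1$.

*Case 1: type (M), or type (Z) with mean zero.* Such sections satisfy $\|\zeta\|\le C_0\|\nabla\zeta\|$, by the lower bound on $|\phi|$ or the Poincaré inequality on the circle. Since $\kappa\to0$, (6) gives $\|\nabla\zeta\|\le2\|D\zeta\|$ for $\zeta$ compactly supported in $\{r>R\}$, once $R$ is large. We may assume that $\eta$ is supported in this region and that $R\ge6C_0$.

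Put $h_N=\min(h,N)$, so that $|dh_N|\le 3h_N/(2R)$. Take $\zeta=\chi_jh_N\eta$ and let $j\to\infty$. We find that $\nabla(h_N\eta)\in L^2$ and
$$\|\nabla(h_N\eta)\|\le2\|hD\eta\|+\tfrac3R\|h_N\eta\|\le2\|hD\eta\|+\tfrac12\|\nabla(h_N\eta)\|.$$
Letting $N\to\infty$ shows that $\nabla(h\eta)$ and $h\eta$ lie in $L^2$. Hence $\eta\in E^1$.

*Case 2: type (P), or type (Z) and $t$-independent.* We pass to a cylinder $\mathbb R_s\times S^2$ or $\mathbb R_s\times S^1_\theta$. In type (P) put
$$y=\rho^{3/2}\eta,\qquad \Lambda=\tfrac12-(B-m\gamma),\qquad \beta=\tfrac12+\delta .$$
By (4), $D\eta=-\nu\rho^{-5/2}(\partial_s+\Lambda)y$. Note that $(B-m\gamma)^2=B^2+m^2\ge\frac14$. In type (Z) put
$$y=r\eta,\qquad \Lambda=-1-e_3\partial_\theta,\qquad\beta=\delta .$$
Then $D\eta=(e_1\cos\theta+e_2\sin\theta)\,r^{-2}(\partial_s+\Lambda)y$, and $\Lambda$ has spectrum $\mathbb Z$.

In both cases $\Lambda$ is self-adjoint with no eigenvalue in $(0,1)$, and $h/w=e^{\beta s}$ with $0<\beta<1$. Put $g=(\partial_s+\Lambda)y$. The hypotheses say that $y$ and $e^{\beta s}g$ are in $L^2$ of the cylinder. The component of $y$ along an eigenvector with eigenvalue $\lambda$ is
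$$y_\lambda(s)=\int_{-\infty}^se^{\lambda(s'-s)}g_\lambda(s')\,ds'\quad(\lambda\ge1),\qquad y_\lambda(s)=-\int_s^\infty e^{\lambda(s'-s)}g_\lambda(s')\,ds'\quad(\lambda\le0).$$
The first formula holds because $y=0$ for $s\ll0$. The second holds because $e^{-\lambda s}\notin L^2(0,\infty)$. Young's convolution inequality gives
$$\|e^{\beta s}y_\lambda\|\le|\lambda-\beta|^{-1}\|e^{\beta s}g_\lambda\|.$$
Summing the squares shows that $e^{\beta s}y\in L^2$, that is, $h\eta/w\in L^2$. Finally $\kappa\le Cw^{-2}$, so (6) applied to $\chi_jh\eta$ gives $h\nabla\eta\in L^2$. ∎

By the open mapping theorem, Lemma 1 implies $\|\eta\|_{E^1}\le C(\|D\eta\|_{E^2}+\|\eta\|)$. Since $E^1\subset L^2$ is compact, $D:E^1\to E^2$ has finite-dimensional kernel and closed range. So it has a complex index in $\mathbb Z\cup\{-\infty\}$, which is unchanged by compact perturbations [Ka, Ch. IV, §5]. In particular, compactly supported terms of order zero do not change it.

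## 4. The index

**Lemma 2 (exchange).** *Suppose that two standard pairs, with operators $D_1,D_2$, have the same summand $(L,i\phi)$ on an end. Let $D_1',D_2'$ come from standard pairs obtained by replacing $\phi$ with $\phi'$ far out on that end. Then*
$$\operatorname{ind}D_1+\operatorname{ind}D_2'=\operatorname{ind}D_1'+\operatorname{ind}D_2 .$$

*Proof.* Fix a large $j$. Given a section of each bundle, rotate their two $L$-components over the end into each other through the angle $\frac\pi2(1-\chi_j)$, and leave everything else unchanged. Call this map $T$.

Far out, $T$ exchanges the two copies of $L$, up to a sign. So it maps the domain and target of $D_1\oplus D_2'$ isomorphically onto those of $D_1'\oplus D_2$. The difference $T(D_1\oplus D_2')-(D_1'\oplus D_2)T$ has order zero and compact support. ∎

This proof uses only the common end. It therefore also applies when $D_2$ and $D_2'$ are operators on $\mathbb R^3\setminus0$ as in (c) below.

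**Lemma 3 (three models).**

(a) *If a standard pair has $\phi>0$ in every summand on every end, or $\phi<0$ in all of them, then $\operatorname{ind}D=0$.*

(b) *The trivial line bundle on $Y$, with trivial connection and $\Phi=0$, has $\operatorname{ind}D=-2$.*

(c) *On $\mathbb R^3\setminus0$ use $w=\rho$ and $h=\rho^{1/2-\delta}$ throughout. Take $H^\ell$ with $\phi=m(\rho)/\rho$, of type (P) near $0$, where $|m|\le\frac12$ everywhere and $m=\frac12$ for large $\rho$. Then $D$ is Fredholm. Its index is $\ell$ if $m(0)<0$, and $0$ otherwise.*

*Proof.* (a) Change $\Phi$ on a compact set so that $M=\mp i\Phi$ is positive definite everywhere. Then $M\ge C^{-1}(1+h^{-2})$. Since $\mathcal D_A$ is symmetric, both $|\langle D\zeta,\zeta\rangle|$ and $|\langle D^*\zeta,\zeta\rangle|$ are at least
$$\langle M\zeta,\zeta\rangle\ge C^{-1}\|\zeta\|\,\|\zeta/h\|\qquad(\zeta\in C_c^\infty).$$
By Cauchy–Schwarz,
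$$\|\zeta\|\le C\|hD\zeta\|,\qquad\|\zeta/h\|\le C\|D^*\zeta\|.$$
The first inequality extends to $E^1$ by density, so $D$ is injective. By the second, for $f\in E^2$ the functional $D^*\zeta\mapsto\langle\zeta,f\rangle$ is $L^2$-bounded. So $f=D\eta$ for some $\eta\in L^2$, and $\eta\in E^1$ by Lemma 1.

(b) Take the Fourier transform, with dual variable $\omega\in\mathbb R^2\times\mathbb Z$. The symbol of $D$ is $|\omega|$ times a unitary matrix, so $D$ is injective. By density of $C_c^\infty$, its image lies in $\{f:\int f=0\}$. This subspace has codimension 2, as $f$ is $\mathbb C^2$-valued.

Conversely, let $f\in E^2$ have integral zero. Cauchy–Schwarz gives $r^{\delta/2}f\in L^1$, so $|\hat f(\omega)|\le C|\omega|^{\delta/2}$ near $\omega=0$. As $\hat f\in L^2$, it follows that $\hat f/|\omega|\in L^2$. Thus $f=D\eta$ with $\eta\in L^2$, and $\eta\in E^1$ by Lemma 1.

(c) Put $x=\log\rho$ and $y=\rho^{1-\delta}\eta$. By (4), $D$ is equivalent to
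$$\partial_x+B+(\delta-m\gamma):H^1(\mathbb R\times S^2)\to L^2(\mathbb R\times S^2).$$
This operator preserves the splitting into $\ker B$ and $(\ker B)^\perp$. On $(\ker B)^\perp$ we have $|B|\ge1$, so $\partial_x+B$ is invertible and its inverse has norm at most 1 on $L^2$. Since $|\delta-m\gamma|\le\delta+\frac12<1$, the whole operator is invertible there. This settles the case $\ell=0$.

On $\ker B$, by (5), we get $|\ell|$ copies of $\partial_x+a(x)$, where $a=\delta+m\operatorname{sgn}\ell$ is constant and nonzero near $\pm\infty$. This scalar operator is Fredholm. Its kernel and cokernel are spanned by $e^{-\int a}$ and $e^{\int a}$ respectively, when these lie in $L^2$. So its index is $\frac12\big(\operatorname{sgn}a(+\infty)-\operatorname{sgn}a(-\infty)\big)$. This equals $\operatorname{sgn}\ell$ if $m(0)=-\frac12$, and $0$ if $m(0)=\frac12$. ∎

**Proposition 4.** *For a standard pair, $D:E^1\to E^2$ is Fredholm and*
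$$\operatorname{ind}D=\sum_{\text{(P)},\ \phi<0}\ell\;-\sum_{\text{(M)},\ \phi<0}\ell\;-\;2\,\#\{\text{summands of type (Z)}\}.$$

*Proof.* Make $\phi$ positive one summand at a time, replacing it by $1/(2\rho)$ at a puncture and by $1$ at infinity. The final index is $0$, by (a). By Lemma 2, the drop in index at each step can be computed in any Fredholm model containing that summand.

- *Type (P).* By (c), the drop is $\ell$ if $\phi<0$, and $0$ otherwise.
- *Type (Z).* By (b) and (a), the drop is $-2$.
- *Type (M) with $\phi<0$.* Restriction from $Y\setminus\{0\}$ to a large torus is an isomorphism on $H^2(\,\cdot\,;\mathbb Z)$. So the summand extends to a line bundle with connection on $Y\setminus\{0\}$ that equals $H^\ell$ near $0$. Give it the Higgs field $\pm i/(2\rho)$ near $0$, and $i$ or $i\phi$ at infinity. Let $I(\pm,\pm)$ be the four indices, labelled by the signs at $0$ and at infinity. By (a), $I(+,+)=I(-,-)=0$. By the type (P) case, $I(+,-)=I(-,-)-\ell$. So the drop is $I(+,-)-I(+,+)=-\ell$.

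Adding the drops gives the formula. In particular the index is finite. ∎

For $c_0$ the complex index is $n+k_\infty-2=2k-2$. Therefore
$$\operatorname{ind}_{\mathbb R}D_{c_0}=4k-4. \tag{7}$$

## 5. Proof of part 1

From now on $\nabla=\nabla^{c_0}$. Give the ends the cylindrical metrics $ds^2+g_{S^2}$ and $ds^2+d\theta^2+dt^2$. On both kinds of end,
$$|df|_{cyl}\le w|df|,\qquad h^2\,d\mathrm{vol}=e^{2\delta s}w^4\,d\mathrm{vol}_{cyl}. \tag{8}$$

**Lemma 5.** *Let $\xi,\eta\in E^1$.*

(i) $\big\|\,|\xi|\,|\eta|\,\big\|_{E^2}\le C\|\xi\|_{E^1}\|\eta\|_{E^1}$.

(ii) *A function $f$ on an end with $|df|\le|\xi|$ has oscillation at most $C\|\xi\|_{E^1}$, and tends uniformly to a constant as $s\to\infty$.*

*Proof.* On compact sets (i) is the embedding $H^1\subset L^4$. On an end, (8) and Kato's inequality bound $e^{\delta s}w|\xi|$ in $H^1_{cyl}$ by $C\|\xi\|_{E^1}$. Hence it is also bounded in $L^4_{cyl}$ and $L^6_{cyl}$.

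The $L^4$ bound gives (i), because $e^{\delta s}w^2|\xi||\eta|\le(e^{\delta s}w|\xi|)(e^{\delta s}w|\eta|)$. By the $L^6$ bound and Morrey's inequality, the oscillation of $f$ on $\{j\le s\le j+1\}$ is at most $Ce^{-\delta j}\|\xi\|_{E^1}$. Summing over $j$ gives (ii). ∎

Let $E^0=\{u\in H^2_{loc}:\nabla u\in E^1\}$. Its elements are bounded, by (ii) applied to $|u|$. It is a Banach space with norm $\sup|u|+\|\nabla u\|_{E^1}$. By (i) and the Leibniz rule, the products
$$E^1\times E^1\to E^2,\qquad E^0\times E^j\to E^j\quad(j=0,1,2)$$
are continuous. This has three consequences.

*Smoothness.* The map $\Psi:\mathcal C\to E^2$ is smooth. If $\nabla g=\zeta g$, then $\nabla\nabla g=(\nabla\zeta)g+\zeta\zeta g$. So $\mathcal G$ is exactly the group of $SO(V)$-valued elements of the Banach algebra $E^0(\operatorname{End}V)$. The exponential map makes it a Banach Lie group with Lie algebra $E^0(V)$. It acts smoothly on $\mathcal C$ by $\xi\mapsto g\xi g^{-1}-(\nabla g)g^{-1}$, with infinitesimal action $u\mapsto-\nabla^cu$.

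*Compactness.* Multiplication by a fixed $\xi\in E^1$ is compact as a map $E^0\to E^1$ and as a map $E^1\to E^2$. To see this, approximate $\xi$ by elements of $C_c^\infty$ and apply Rellich's theorem. So for every $c\in\mathcal C$, the operators $D_c$ and $\Delta_c$ are compact perturbations of $D_{c_0}$ and $\Delta_{c_0}$.

*Integration by parts.* For $\xi\in E^1$ and $u\in E^0$ we have $\langle\nabla^{c*}\xi,u\rangle=\langle\xi,\nabla^cu\rangle$, and likewise for $D_c$. Indeed this holds for $\xi\in C_c^\infty$, and both sides are continuous in $\xi$ because $E^2\subset L^1$ and $E^1\subset L^2$.

**Lemma 6.** *If $c\in\mathcal C$ has trivial stabiliser, then $\Delta_c:E^0(V)\to E^2(V)$ is an isomorphism.*

*Proof.* Fix a large $j$. We first show that $\Delta_{c_0}+\chi_j$ is an isomorphism. It is injective by integration by parts.

For surjectivity, use the Hilbert space $\mathcal H=\{u\in H^1_{loc}:\nabla u\in L^2\}$ with $\|u\|_{\mathcal H}^2=\|\nabla u\|^2+\int\chi_j|u|^2$. Apply Cauchy–Schwarz along radial rays. It shows that the mean of $|u|^2$ over a cross-section of an end is at most $C\rho^{-1}\|u\|^2_{\mathcal H}$ at a puncture, and at most $C\log r\,\|u\|^2_{\mathcal H}$ at infinity. Hence $\|u/h\|\le C\|u\|_{\mathcal H}$.

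So for $f\in E^2$, the Riesz theorem gives $u\in\mathcal H$ with $(\Delta_{c_0}+\chi_j)u=f$. Then $\nabla u\in L^2$, and by (2)
$$D_{c_0}\nabla u=f-\chi_ju+\Psi(c_0)u .$$
The right side is in $E^2$, since $\Psi(c_0)$ has compact support. Lemma 1 gives $\nabla u\in E^1$, that is, $u\in E^0$.

It follows that $\Delta_c$ is Fredholm of index $0$. If $\Delta_cu=0$, then $\nabla^cu=0$ by integration by parts. So $\exp(\tau u)$ fixes $c$ for all real $\tau$, and $u=0$. ∎

**Lemma 7.** *If $c_j$ and $g_jc_j$ converge in $\mathcal C$, then a subsequence of $g_j$ converges in $\mathcal G$.*

*Proof.* Write $c_j=c_0+\xi_j$ and $g_jc_j=c_0+\xi'_j$, so that $\nabla g_j=g_j\xi_j-\xi_j'g_j$. This identity and its derivative give
$$|\nabla g_j|\le C(|\xi_j|+|\xi'_j|),\qquad|\nabla\nabla g_j|\le C\big(|\nabla\xi_j|+|\nabla\xi_j'|+|\xi_j|^2+|\xi_j'|^2\big).$$
So $g_j$ is bounded in $W^{1,6}_{loc}$, and a subsequence converges locally uniformly. By the same identities, $\nabla g_j$ and $\nabla\nabla g_j$ converge almost everywhere along a further subsequence.

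The two majorants converge in $L^2$ after multiplication by $h/w$ and $h$ respectively, using Lemma 5(i). By dominated convergence, $\nabla g_j$ converges in $E^1$. Lemma 5(ii) then gives uniform convergence of $g_j$. ∎

**Slices.** By Lemma 7, $\mathcal C/\mathcal G$ is Hausdorff. It is second countable because $E^1$ is separable. Let $c$ have trivial stabiliser, and let $U$ be a small ball about $0$ in $\ker\nabla^{c*}\subset E^1$. Consider
$$\mathcal G\times U\to\mathcal C,\qquad(g,\xi)\mapsto g(c+\xi).$$
Its derivative at $(1,0)$ is $(u,\xi)\mapsto\xi-\nabla^cu$, which is invertible by Lemma 6. By equivariance, the map is a local diffeomorphism when $U$ is small.

It is also injective when $U$ is small. Otherwise $g_j(c+\xi_j)=c+\xi_j'$ with $g_j\ne1$ and $\xi_j,\xi_j'\to0$. By Lemma 7, a subsequence of $g_j$ tends to an element fixing $c$, hence to $1$. This contradicts injectivity near $(1,0)$.

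So the pairs with trivial stabiliser form an open set, and this set is a principal $\mathcal G$-bundle over its quotient, with slices $c+U$.

**Smoothness and dimension.** Suppose that $c$ is also a monopole. By (3), the monopoles in the slice are the small zeros of the smooth map
$$E^1\to E^2,\qquad\xi\mapsto D_c\xi+Q(\xi).$$
By (2), $D_cD_c^*$ acts as $\Delta_c$ on each of the four components of $\mathbb H\otimes V$. So $D_c$ is onto, by Lemma 6. Its index is $4k-4$, by (7) and compactness. The implicit function theorem makes $\mathcal M^*$ a smooth manifold of dimension $4k-4$, with tangent space $\ker D_c\subset L^2$ at $[c]$.

**The hyperkähler structure.** Let $Z\to\mathcal M^*$ be the principal $\mathcal G$-bundle of monopoles with trivial stabiliser. We have
$$T_cZ=\ker(\operatorname{Im}D_c)=\nabla^cE^0\oplus\ker D_c,$$
and the projection $1-\nabla^c\Delta_c^{-1}\nabla^{c*}$ onto the second summand is smooth in $c$. The $L^2$ product and the maps $I_j\xi=-\xi e_j$, for $j=1,2,3$, are gauge invariant, and the $I_j$ preserve $\ker D_c$. They define a smooth metric on $\mathcal M^*$ and orthogonal almost complex structures with $I_1I_2=I_3$.

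The 2-forms $\omega_j(\xi,\eta)=\langle I_j\xi,\eta\rangle$ on $\mathcal C$ are constant, hence closed. For $u\in E^0(V)$ and $\xi\in T_cZ$,
$$\omega_j(\nabla^cu,\xi)=-\langle D_c^*(ue_j),\xi\rangle=-\langle ue_j,D_c\xi\rangle=0,$$
because $D_c\xi$ is real. So $\omega_j|_Z$ is the pull-back of the fundamental form of $I_j$ on $\mathcal M^*$, and that form is therefore closed.

Hitchin's lemma [H, Lemma 6.8] states that a metric with orthogonal almost complex structures satisfying $I_1I_2=I_3$ is hyperkähler if the three fundamental forms are closed. This proves part 1. ∎

## 6. Proof of part 2

Let $c=(A,\Phi)=c_0+\xi$ be a monopole.

**Parallel lines are asymptotic to $\hat\sigma$.** Suppose that $V$ has a real line subbundle whose local unit sections $\sigma$ satisfy $\nabla^c\sigma=0$. Then $|\nabla\sigma|\le|\xi|$. On each end, the well-defined function $f=|\hat\sigma\times\sigma|$ therefore satisfies
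$$|df|\le|\xi|,\qquad|\phi|f=|\nabla_0\sigma|\le|\xi|. \tag{9}$$
By Lemma 5(ii), $f$ has a limit. Far out $w|\phi|\ge\frac12$, so $f\le2w|\xi|\in L^2_{cyl}$, and the limit is $0$. Thus the line bundle tends to $\mathbb R\hat\sigma$ on each end. A distant circle $\{z\}\times S^1$ generates $\pi_1(X)$, so the line bundle is trivial and $c$ is reducible.

**Stabilisers.** If $g\ne1$ fixes $c$, then $\nabla^cg=0$. So $g$ is everywhere a rotation through the same nonzero angle. Its axes form a line bundle as above: $\nabla_j^c\sigma$ is both fixed by $g$ and orthogonal to $\sigma$, so it vanishes. Hence $c$ is reducible.

**The constraint.** Let $c$ be reducible. Choose the sign of $\sigma$ so that $\sigma\to\epsilon\hat\sigma$ on each end, with $\epsilon=1$ at infinity and $\epsilon=\epsilon_i$ at $p_i$. Since $\nabla_0^c\sigma=0$, we have $\Phi=\varphi\sigma$ for a function $\varphi$. The form $*d\varphi=\langle F_A,\sigma\rangle$ is closed by the Bianchi identity, so $\varphi$ is harmonic. Far out on each end, (9) gives
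$$|\varphi-\epsilon\phi|\le|\xi|+|\phi|\big(1-|\langle\sigma,\hat\sigma\rangle|\big)\le|\xi|+|\phi|f\le2|\xi| .$$

Let $P(z)$ be $1$ or $z$, and let $\triangle=\sum\partial_j^2$. Since $\varphi$ is harmonic,
$$\int_X\varphi\,\triangle(\chi_jP)=0 .$$
The integrand is supported in $\{j\le s\le j+1\}$. There $\triangle(\chi_jP)$ is $O(\rho^{-2})$ at the punctures and $O(r^{-1})$ at infinity, so $|\triangle(\chi_jP)|\,d\mathrm{vol}\le Cw\,d\mathrm{vol}_{cyl}$. As $w|\xi|\in L^2_{cyl}$, replacing $\varphi$ by $\epsilon\phi$ changes the integral by $o(1)$ as $j\to\infty$.

Green's formula evaluates $\int\phi\,\triangle(\chi_jP)$ on each end. At $p_i$ it equals $-2\pi P(z_i)$. At infinity it equals
$$\int_{r=R}\big(P\,\partial_r\phi-\phi\,\partial_rP\big)=2\pi k_\infty P(\mu).$$
Therefore $\sum\epsilon_iP(z_i)=k_\infty P(\mu)$ for $P=1$ and $P=z$. This is (1), and the theorem is proved. ∎

**Remark.** The tangent space at $[c]\in\mathcal M^*$ is the whole $L^2$ kernel of $D_c$, as in [F]. Indeed, the cut-offs $\chi(s/j-1)$ have gradients tending to $0$ in $L^2$, and elements of $E^0$ are bounded. So every $L^2$ solution of $D_c\eta=0$ is orthogonal to $D_c^*E^0$. But $E^1=\ker(D_c|_{E^1})\oplus D_c^*E^0$ is dense in $L^2$. So a solution that is also orthogonal to $\ker(D_c|_{E^1})$ vanishes.

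## References

[Ag] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[AH] M. Atiyah and N. Hitchin, *The Geometry and Dynamics of Magnetic Monopoles*, Princeton University Press, 1988.

[An] N. Anghel, On the index of Callias-type operators, *Geom. Funct. Anal.* 3 (1993), 431–438.

[Bu] U. Bunke, A K-theoretic relative index theorem and Callias-type Dirac operators, *Math. Ann.* 303 (1995), 241–279.

[Ca] C. Callias, Axial anomalies and index theorems on open spaces, *Comm. Math. Phys.* 62 (1978), 213–234.

[CK1] S. Cherkis and A. Kapustin, Nahm transform for periodic monopoles and N=2 super Yang–Mills theory, *Comm. Math. Phys.* 218 (2001), 333–371.

[CK2] S. Cherkis and A. Kapustin, Periodic monopoles with singularities and N=2 super-QCD, *Comm. Math. Phys.* 234 (2003), 1–35.

[DK] S. Donaldson and P. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

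[Do] B. Dolan, The spectrum of the Dirac operator on coset spaces with homogeneous gauge fields, arXiv:hep-th/0304037.

[F] L. Foscolo, Deformation theory of periodic monopoles (with singularities), *Comm. Math. Phys.* 341 (2016), 351–390. Numbering follows arXiv:1411.6946.

[F2] L. Foscolo, A gluing construction for periodic monopoles, arXiv:1411.6951.

[H] N. Hitchin, The self-duality equations on a Riemann surface, *Proc. London Math. Soc.* 55 (1987), 59–126.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[Ko] C. Kottke, A Callias-type index theorem with degenerate potentials, arXiv:1210.3275; Dimension of monopoles on asymptotically conic 3-manifolds, arXiv:1310.2974.

[LM] R. Lockhart and R. McOwen, Elliptic differential operators on noncompact manifolds, *Ann. Scuola Norm. Sup. Pisa* 12 (1985), 409–447.

[Mo] T. Mochizuki, Periodic monopoles and difference modules, arXiv:1712.08981.

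[MRV] G. Moore, A. Royston and D. Van den Bleeken, Parameter counting for singular monopoles on $\mathbb R^3$, arXiv:1404.5616.

[P] M. Pauly, Monopole moduli spaces for compact 3-manifolds, *Math. Ann.* 311 (1998), 125–146.

[R] J. Råde, Callias' index theorem, elliptic boundary conditions, and cutting and gluing, *Comm. Math. Phys.* 161 (1994), 51–61.

[T] C. Taubes, Stability in Yang–Mills theories, *Comm. Math. Phys.* 91 (1983), 235–263.

[Y] M. Yoshino, An $L^2$-index formula of monopoles with Dirac-type singularities, arXiv:1808.06227.
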